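\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{main}{Main Theorem}
\newtheorem*{torsion}{Torsion Theorem}
\newtheorem*{structure}{Structure Theorem}
\newcommand{\Diff}{\mathit{Diff}}
\newcommand{\BDiff}{\mathit{BDiff}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\rel}{\;\mathit{rel}\;}
\newcommand{\hscr}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bdy}{\partial}
\newcommand{\wt}{\widetilde}

\title{Smith Theory and Finiteness of Classifying Spaces of\\
Relative Diffeomorphism Groups of 3--Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hatcher and McCullough that
$\BDiff(M\rel R)$ is homotopy equivalent to a finite aspherical complex.
Here $M$ is a compact connected orientable irreducible 3--manifold, and
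$R$ is a non-empty union of boundary components containing the
compressible ones. Torsion in the mapping class group is excluded by an
argument from Smith theory that applies to aspherical manifolds of every
dimension. It then suffices to know the group up to finite index and a
virtually polycyclic kernel. Hyperbolic structures on 3--manifolds and
realization theorems for periodic mapping classes are not used.
\end{abstract}

Throughout, $M$ is a compact connected orientable irreducible
3--manifold, and $R$ is a non-empty union of components of $\bdy M$ such
that every component of $\bdy M-R$ is incompressible. The diffeomorphisms
of $M$ that fix $R$ pointwise form a group $\Diff(M\rel R)$, with the
$C^\infty$--topology, whose group of components is written
$\hscr(M\rel R)$. Our purpose is to simplify the proof of the following
result of Hatcher and McCullough~\cite{HM}.

\begin{main}
For all such $M$ and $R$, the space $\BDiff(M\rel R)$ is homotopy
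equivalent to a finite aspherical CW--complex.
\end{main}

\noindent
When $R=\bdy M$ this is the irreducible case of a conjecture of
Kontsevich. Boyd, Bregman and Steinebrunner~\cite{BBS} have since proved
the conjecture for all orientable 3--manifolds, by an induction which
has the Main Theorem as one of its starting points. Asphericity comes
from work of Hatcher and Ivanov, so the issue is to show that
$\hscr(M\rel R)$ is \emph{geometrically finite}, meaning that it has a
finite $K(\pi,1)$.

Let us recall how this has been done. Johannson~\cite{J} described the
mapping class group of a Haken manifold up to finite index, by means of
the characteristic decomposition, and McCullough~\cite{M} showed that it
has a geometrically finite subgroup of finite index. The difficulty is
to reach the whole group. Hatcher and McCullough filter it by fixing the
characteristic pieces one at a time, and compute the relative mapping
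class group of each piece exactly. This requires a relative version of
Harer's theorem on surfaces and Laudenbach's theorem on isotopies. To
exclude torsion in the simple pieces it also requires Thurston's
hyperbolization theorem, Mostow rigidity, and Tollefson's theorem on
involutions. A second proof, which allows $R$ to be a subsurface of the
boundary, is due to Hong and McCullough~\cite{HoM}. They build a proper
cocompact action on a contractible complex, using Laudenbach's theorem
and the Seifert construction of Kamishima, Lee and Raymond, and they
appeal to the 3--dimensional Nielsen realization theorem of Heil and
Tollefson~\cite{HT}.

Like Hong and McCullough, we treat torsion and cocompactness separately.
The first half turns out to need no decomposition of $M$.

\begin{torsion}
The group $\hscr(M\rel R)$ is torsion-free.
\end{torsion}

\noindent
Suppose that the $p$th power of $f$ is trivial. Then the cyclic shift of
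$M^p$ lifts to a covering space homotopy equivalent to $M$, and the fixed
set of the lift is a covering space of $M$. When $R=\bdy M$, Smith theory
shows that one component of this fixed set is a copy of $M$, and this
forces $f$ to be trivial. The general case follows by doubling.

For the second half we allow our action to have infinite stabilizers, so
a coarse description of the group is enough.

\begin{structure}
There is a compact 2--orbifold $B$, each component of which has non-empty
boundary and negative Euler characteristic, and a homomorphism
$$\theta\colon\hscr(M\rel R)\to\hscr(B)$$
whose kernel is virtually polycyclic and whose image has finite index.
\end{structure}

\noindent
Through $\theta$, the group acts cocompactly on Harer's spine for $B$.
The stabilizers are virtually polycyclic and torsion-free, hence
geometrically finite, and the Main Theorem follows. Since finite groups
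and twists can now be ignored, no relative mapping class group of a piece
has to be computed. We define $\theta$ on fundamental groups, so there is
also no need to make isotopies respect the decomposition.

The Structure Theorem is a weak form of results in \cite{J,M,HoM}, and we
claim no novelty for its statement. The use of the $p$--fold product goes
back to Serre's theorem on cohomological dimension~\cite{Se}, and the use
of the fixed set to Smith's proof of Newman's theorem~\cite{Sm}. We have
not found the resulting argument, proposition~\ref{newman}, in the
literature. The reduction to incompressible boundary is the one
in~\cite{HM}.

\section{Preliminaries}

We work in the smooth category. The group of isotopy classes of
diffeomorphisms of a pair $(V,A)$ is denoted by $\hscr(V,A)$. Orbifolds
are compact and 2--dimensional, with cone points as their only
singularities; they may be non-orientable, disconnected or empty. The
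group $\hscr(B)$ consists of the isotopy classes of diffeomorphisms of $B$
that permute the cone points and preserve their orders. Recall that the
class of virtually polycyclic groups is closed under subgroups, quotients
and extensions.

The following classical results will be used. In (A) and (B), $V$ is a
compact connected orientable irreducible 3--manifold with non-empty
boundary.

\begin{enumerate}
\item[(A)] (Waldhausen \cite[theorem~7.1]{W}) A diffeomorphism of $V$
that is homotopic to the identity rel $\bdy V$ is isotopic to the
identity rel $\bdy V$. If $\bdy V$ is incompressible, an
orientation-preserving diffeomorphism homotopic to the identity is
isotopic to the identity.

\item[(B)] (Hatcher, Ivanov \cite{H1,H2,I}; see \cite[theorems~1
and~2]{H3}) The group $\pi_i\Diff(V\rel\bdy V)$ vanishes for $i>0$. For a
properly imbedded disc $D$, the space of imbeddings $D\to V$ that agree
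with the inclusion on $\bdy D$ is connected and simply connected.

\item[(C)] (Baer; Earle and Eells \cite{EE}) Homotopic diffeomorphisms of
a closed orientable surface of positive genus are isotopic. The identity
component of the diffeomorphism group is contractible in genus at least
two. For the torus and the annulus it deforms to the rotations.

\item[(D)] (Nielsen, Baer, Zieschang \cite[chapter~5]{ZVC}) Let $B$ and
$B'$ be connected orbifolds of negative Euler characteristic. An
isomorphism of orbifold groups $\pi_1B\to\pi_1B'$ that matches the
conjugacy classes of boundary subgroups is induced, up to conjugation, by
a diffeomorphism. This diffeomorphism is unique up to isotopy.

\item[(E)] (Harer \cite[sections~1 and~2]{Har}; for non-orientable
surfaces see \cite[section~2]{M} or \cite{CJLS}) A connected punctured
surface of finite type and negative Euler characteristic has a naturally
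associated contractible simplicial complex, its \emph{spine}. The full
mapping class group acts on the spine with finite stabilizers and
finitely many orbits of simplices.
\end{enumerate}

\noindent
Three more are stated where they are needed: a fact about $I$--bundles in
section~\ref{fibered}, and the characteristic decomposition and
Johannson's finiteness theorem in section~\ref{decomposable}.

Our criterion for geometric finiteness is the standard one.

\begin{lem}\label{action}
Let $G$ act simplicially on a contractible complex $Y$, with finitely
many orbits of simplices. If the stabilizer of every point is
geometrically finite, then so is $G$.
\end{lem}

\begin{proof}
After barycentric subdivision, the stabilizer $G_\sigma$ of a simplex
$\sigma$ fixes it pointwise. The space $EG\times_GY$ is a $K(G,1)$. It is
built by attaching $BG_\sigma\times\sigma$ along
$BG_\sigma\times\bdy\sigma$, once for each orbit of simplices. Replacing
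each $BG_\sigma$ by a finite complex and each attaching map by a cellular
one gives a finite complex of the same homotopy type.
\end{proof}

\begin{lem}\label{criterion}
Let $B$ be an orbifold whose components have non-empty boundary and
negative Euler characteristic. Let $G$ be a torsion-free group, and
$\theta\colon G\to\hscr(B)$ a homomorphism with virtually polycyclic
kernel and image of finite index. Then $G$ is geometrically finite.
\end{lem}

\begin{proof}
Suppose first that $G$ is itself virtually polycyclic. This case is known
\cite{AJ}, and here is a proof by induction on the Hirsch length. If
$G\neq1$, then $G$ is infinite, so it has a normal subgroup $G_0$ of
finite index with $H_1(G_0)/\text{torsion}\cong\Z^k$ for some $k>0$. The
quotient of $G$ by the kernel of $G_0\to\Z^k$ contains $\Z^k$ with finite
index, so it acts properly and cocompactly by isometries on
$\mathbb{R}^k$. It preserves the barycentric subdivision of the Voronoi
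decomposition of an orbit. The point stabilizers in $G$ have smaller
Hirsch length, and lemma~\ref{action} applies.

In general, delete the boundary and the cone points from $B$. Then
$\hscr(B)$ has finite index in the mapping class group of the resulting
punctured surface. Let $Y$ be the product of the spines of its
components, barycentrically subdivided. By~(E), $G$ acts on $Y$ through
$\theta$ with finitely many orbits of simplices. Each point stabilizer
contains $\ker\theta$ with finite index, so it is geometrically finite by
the first case. Now apply lemma~\ref{action} again.
\end{proof}

\begin{lem}\label{aspherical}
For all $i>0$, $\pi_i\Diff(M\rel R)=0$.
\end{lem}

\begin{proof}
Put $S=\bdy M-R$. No component of $S$ is a sphere, for otherwise $M$ would
be a ball and $R$ would be empty. By (B) and the restriction fibration
$$\Diff(M\rel\bdy M)\to\Diff(M\rel R)\to\Diff(S),$$
the group $\pi_i\Diff(M\rel R)$ injects into $\pi_i\Diff(S)$. By (C), the
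latter vanishes for $i>1$, and for $i=1$ its elements are detected by the
loops traced by one point on each torus of $S$. Under a loop in
$\Diff(M\rel R)$, any point traces a loop that is freely homotopic in $M$
to the constant loop traced by a point of $R$. The tori are
incompressible, so these loops are trivial in $S$ as well.
\end{proof}

Thus $\BDiff(M\rel R)$ is a $K(\hscr(M\rel R),1)$, and by
lemma~\ref{criterion} the Main Theorem follows from the Torsion Theorem
and the Structure Theorem.

\section{Aspherical Manifolds}

This section proves the Torsion Theorem. Fix a prime $p$, and take all
chains and homology with coefficients in $\Z/p$. We need one consequence
of the Smith sequences (compare \cite[chapter~III]{Br}).

\begin{lem}\label{smith}
Let $t$ be an automorphism of a finite-dimensional simplicial complex
$X$, with $t^p=1$, that fixes pointwise each simplex it preserves. Let
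$X^t$ be its fixed set. If $H_i(X)=0$ for all $i\geq n$, then
$H_{n-1}(X^t)\to H_{n-1}(X)$ is injective.
\end{lem}

\begin{proof}
Let $C$ be the chain complex of $X$, and let $\rho$ and $\rho'$ be $1-t$
and $1+t+\cdots+t^{p-1}$, in either order. Both annihilate $C(X^t)$. The
remaining simplices span a free module over the group ring of $\Z/p$, on
which the kernel of $\rho$ is the image of $\rho'$. So $\rho\colon C\to
\rho C$ has kernel $\rho'C\oplus C(X^t)$, and we obtain exact sequences
$$H_{i+1}(\rho C)\to H_i(\rho'C)\oplus H_i(X^t)\to H_i(X).$$
For $i\geq n$, the vanishing of $H_{i+1}(\rho C)$ implies that of
$H_i(\rho'C)$. Descending induction from the dimension of $X$ gives
$H_n(\rho C)=0$ for both choices of $\rho$. Now take $i=n-1$.
\end{proof}

Let $N$ be a compact connected orientable aspherical $n$--manifold with
non-empty boundary. Write $\wt N$ for its universal cover and $\pi$ for
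the deck group. A map $f\colon N\to N$ is homotopic to the identity rel
$\bdy N$ if and only if some lift of $f$ is the identity on $\bdy\wt N$.
In one direction, lift the homotopy. In the other, such a lift commutes
with $\pi$, and since $\wt N$ is contractible it is equivariantly
homotopic to the identity rel $\bdy\wt N$.

\begin{prop}\label{newman}
Let $f\colon N\to N$ restrict to the identity on $\bdy N$. If $f^p$ is
homotopic to the identity rel $\bdy N$, then so is $f$.
\end{prop}

\begin{proof}
Choose $y_0\in\bdy\wt N$ and the lift $\wt f$ that fixes $y_0$, and define
$\alpha\colon\pi\to\pi$ by $\wt f(gy)=\alpha(g)\wt f(y)$. By hypothesis
$\wt f^{\,p}$ is the identity on $\bdy\wt N$, and so $\alpha^p=1$. We will
show that $\wt f$ is the identity on $\bdy\wt N$.

Let $\pi$ act on $\wt N^p$ by
$$g(y_1,\ldots,y_p)=(gy_1,\alpha(g)y_2,\ldots,\alpha^{p-1}(g)y_p),$$
and let $X$ be the quotient, with points written $[y_1,\ldots,y_p]$. It
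is a covering space of $N^p$ and a $K(\pi,1)$, so $H_i(X)=H_i(N)=0$ for
$i\geq n$. Because $\alpha^p=1$, the formula
$t[y_1,\ldots,y_p]=[y_2,\ldots,y_p,y_1]$ defines a homeomorphism of $X$
with $t^p=1$. Triangulate $N$, subdivide the product cell structure on
$N^p$ barycentrically, and lift to $X$. Then lemma~\ref{smith} applies.

The fixed set $X^t$ lies over the diagonal $N\subset N^p$. Over the
diagonal $t$ is an automorphism of the covering, so it fixes a union of
components. Hence $X^t$ is a covering space of $N$, and in particular an
oriented $n$--manifold, possibly disconnected and non-compact.

The map $y\mapsto(y,\wt fy,\ldots,\wt f^{\,p-1}y)$ is equivariant, so it
induces $\delta\colon N\to X$. For $y\in\bdy\wt N$ we have
$$t[y,\wt fy,\ldots,\wt f^{\,p-1}y]=[\wt fy,\wt f^{\,2}y,\ldots,\wt f^{\,p}y].$$
Since $y$ and $\wt fy$ lie over the same point of $N$, this says that
$\delta(\bdy N)\subset X^t$. Thus $\delta$ restricts to a section of
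$X^t\to N$ over $\bdy N$.

The fundamental cycle of $\delta(\bdy N)$ bounds in $X$, because $\bdy N$
bounds in $N$. By lemma~\ref{smith} it bounds a simplicial $n$--chain in
$X^t$. The boundary of this chain lies in $\bdy X^t$, so its coefficient
is constant on each component of $X^t$. Its support is therefore a union
$N'$ of compact components, with $\bdy N'=\delta(\bdy N)$. The covering
$N'\to N$ is one-to-one on the boundary, so it is a homeomorphism. Its
inverse $s\colon N\to X$ is a lift of the diagonal map that agrees with
$\delta$ on $\bdy N$.

The composition $\wt N\to N\xrightarrow{s}X$ and the map
$y\mapsto[y,\ldots,y]$ lift the same map to $N^p$ and agree at $y_0$, so
they are equal. Hence for every $y\in\bdy\wt N$,
$$[y,y,\ldots,y]=[y,\wt fy,\ldots,\wt f^{\,p-1}y].$$
As $\pi$ acts freely on the first coordinate, $\wt fy=y$.
\end{proof}

\begin{proof}[Proof of the Torsion Theorem]
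Suppose that $f\in\Diff(M\rel R)$ and that $f^p$ is isotopic to the
identity rel $R$. Let $N$ be the double of $M$ along $S=\bdy M-R$, or $M$
itself if $S$ is empty. By the Sphere Theorem $M$ is aspherical. The
components of $S$ are incompressible and are not spheres, so $\wt N$
consists of copies of $\wt M$ glued along planes in the pattern of a
tree, and $N$ is aspherical too.

Double $f$ and the isotopy. By proposition~\ref{newman}, the double of
$f$ has a lift that is the identity on $\bdy\wt N$. Each copy of $\wt M$
meets $\bdy\wt N$, since $R$ is non-empty. So the lift preserves each
copy, and therefore each plane between two copies. Restricting to one
copy, we get a lift $\wt f$ of $f$ that is the identity over $R$ and
preserves every plane over $S$. Being the identity over $R$, it commutes
with the deck group.

Let $P$ be a plane over a component $S_0$ of $S$. Since $\wt f|_P$
commutes with $\pi_1S_0$, the restriction of $f$ to $S_0$ is homotopic,
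hence isotopic, to the identity. The lifted isotopy leads from $\wt f|_P$
to a central element of $\pi_1S_0$. This element is trivial unless $S_0$
is a torus, and then we make it trivial by appending a loop of rotations.
Extend these isotopies over a collar of $S$. They deform $f$ rel $R$ so
that $\wt f$ becomes the identity on all of $\bdy\wt M$. Now $f$ is
homotopic to the identity rel $\bdy M$, and (A) completes the proof.
\end{proof}

\section{Fibered Manifolds}\label{fibered}

Let $W$ be a compact connected orientable 3--manifold with non-empty
boundary, and $A$ a subsurface of $\bdy W$. We call $(W,A)$
\emph{fibered}, with base $B_W$, in either of two cases:
\begin{enumerate}
\item[(a)] $W$ is an $I$--bundle over a surface $B_W$ with $\chi(B_W)<0$,
and $A$ is the part over $\bdy B_W$;
\item[(b)] $W$ is Seifert fibered over an orbifold $B_W$, and $A$ consists
of fibered annuli and tori.
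\end{enumerate}
In both cases $\pi_1B_W=\pi_1W/Z$. Here $Z$ is trivial in case~(a), and is
the infinite cyclic group generated by a regular fiber in case~(b).

\begin{lem}\label{outer}
For a fibered pair, the kernel of $\hscr(W,A)\to\Out(\pi_1W)$ is
virtually polycyclic.
\end{lem}

\begin{proof}
In case~(a), every diffeomorphism of the pair is isotopic to a
fiber-preserving one \cite[corollary~5.9]{J}. For an element of the
kernel, the induced map of $B_W$ is isotopic to the identity by~(D). So
the element is represented by the identity or by the reflection of all
fibers.

In case~(b), consider first $\hscr(W,A)\to\hscr(W)$. By isotopy
extension, its kernel is a quotient of the fundamental group of the space
of subsurfaces of $\bdy W$ isotopic to $A$. That group is free abelian,
with one generator for each torus containing annuli of $A$, which slides
those annuli around the torus. If $W$ is a solid torus, $\hscr(W)$ is
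virtually cyclic. Otherwise $\bdy W$ is incompressible, and by~(A) the
kernel of $\hscr(W)\to\Out(\pi_1W)$ has order at most two.
\end{proof}

\begin{lem}\label{base}
Let $(W,A)$ and $(W',A')$ be fibered pairs whose bases have non-empty
boundary and negative Euler characteristic.
\begin{enumerate}
\item[{\rm(i)}] A diffeomorphism $f\colon(W,A)\to(W',A')$ induces an
isomorphism $\pi_1B_W\to\pi_1B_{W'}$, up to conjugation. This is realized
by a unique isotopy class $\bar f$ of diffeomorphisms $B_W\to B_{W'}$.
\item[{\rm(ii)}] The homomorphism $\hscr(W,A)\to\hscr(B_W)$ sending $f$ to
$\bar f$ has virtually polycyclic kernel.
\item[{\rm(iii)}] If a diffeomorphism $h$ of $B_W$ is the identity near
the boundary and the cone points, then $h$ represents $\bar f$ for some
$f$ that is the identity over a neighborhood of $\bdy B_W$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Since $\chi(B_W)<0$, the group $\pi_1B_W$ has no non-trivial cyclic
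normal subgroup. So $Z$ is the largest cyclic normal subgroup of
$\pi_1W$, and $f$ carries it to $Z'$. The boundary subgroups of
$\pi_1B_W$ come from the components of $A$ in case~(a) and from those of
$\bdy W$ in case~(b), so they are respected. Apply~(D).

(ii) The automorphisms of $\pi_1W$ that induce the identity on $Z$ and on
$\pi_1W/Z$ form the group of crossed homomorphisms $\pi_1B_W\to Z$, which
is finitely generated abelian. As $Z$ has at most two automorphisms, the
kernel in question has virtually polycyclic image in $\Out(\pi_1W)$.
Apply lemma~\ref{outer}.

(iii) Remove small discs about the cone points to get a surface $B_0$,
and let $\widehat B_0$ be its double cover by local orientations. Since
$W$ is orientable and $B_0$ has boundary, the part of $W$ over $B_0$ is
$(\widehat B_0\times\Phi)/(\Z/2)$, where $\Phi$ is an interval or a circle
and $\Z/2$ acts on $\Phi$ by a reflection. The natural action of $h$ on
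$\widehat B_0$, times the identity of $\Phi$, gives a lift of $h$ that is
the identity over a neighborhood of $\bdy B_0$. Extend it by the identity
over the discs.
\end{proof}

\section{Decomposable Manifolds}\label{decomposable}

It remains to prove the Structure Theorem. If $D$ is a compressing disc
for $\bdy M$, then $\bdy D\subset R$, and (B) together with the
restriction fibration gives $\hscr(M\rel R)\cong\hscr(M\rel R\cup D)$. The
latter is the product of the groups $\hscr(M'\rel R')$, where $M'$ runs
over the components of $M$ cut along $D$, and $R'$ comes from $R\cup D$.
These pairs satisfy our standing hypotheses, and the conclusion of the
theorem passes to products by taking the disjoint union of the orbifolds.
After finitely many cuts the boundary is incompressible. A ball
contributes the trivial group, so we may assume that $\bdy M$ is
incompressible and contains no sphere.

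We use two results from the theory of Haken manifolds. For a properly
imbedded surface $F\subset M$, call the components $W$ of $M$ cut along
$F$ the \emph{pieces}, and let $F_W$ be the part of $\bdy W$ that comes
from $F$.

\begin{enumerate}
\item[(F)] (Jaco and Shalen \cite{JS}, Johannson \cite{J}; for this
formulation see \cite[section~3]{Bo}) There is a system $F$ of disjoint
essential tori and annuli such that each pair $(W,F_W)$ is either fibered
or simple. A minimal such system is unique up to isotopy of $M$.
\item[(G)] (Johannson \cite[proposition~27.1]{J}) If $(W,F_W)$ is simple,
then $\hscr(W,F_W)$ is finite.
\end{enumerate}

\noindent
The word \emph{simple} is meant in Johannson's sense, for the boundary
pattern formed by the components of $F_W$ and of the closure of
$\bdy W-F_W$. We need nothing about simple pieces beyond~(G). Fix a
minimal $F$. None of its tori is parallel to another or to a boundary
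component.

\begin{lem}\label{tree}
Let $f\in\Diff(M,F)$, and let $\Sigma$ be a connected submanifold of a
piece $W$ whose fundamental group has non-abelian image $H$ in $\pi_1W$.
Suppose that $f|_\Sigma$ is homotopic in $M$ to the inclusion. Then
$f(W)=W$, and the class of $f$ in $\Out(\pi_1W)$ has a representative
that fixes $H$ elementwise.
\end{lem}

\begin{proof}
The preimage of $F$ in $\wt M$ is dual to a tree, on which $\pi_1M$ acts
with abelian edge stabilizers. Let $v$ be the vertex over $W$ whose
stabilizer is $\pi_1W$. Lifting the homotopy gives a lift $\wt f$ that
commutes with $H$. So $H$ fixes both $v$ and $\wt f(v)$, and hence the
path between them. Being non-abelian, it fixes no edge, so $\wt f(v)=v$.
Conjugation by $\wt f$ is the required representative.
\end{proof}

\noindent\textbf{The homomorphism.}
Call a piece \emph{active} if it is fibered over a base of negative Euler
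characteristic and is not an $I$--bundle that meets $R$. Let $B$ be the
disjoint union of the bases of the active pieces. Each of these has
boundary, since an $I$--bundle over a closed surface would be all of $M$
and would meet $R$.

By the uniqueness in (F), each $\phi\in\hscr(M\rel R)$ is isotopic in $M$
to some $f\in\Diff(M,F)$. We call $f$ a \emph{model} of $\phi$; the
isotopy need not fix $R$ pointwise. A model carries $R$ to itself, so it
permutes the active pieces, and lemma~\ref{base}(i) gives a class
$\bar f\in\hscr(B)$. If $f'$ is another model of $\phi$, then $f^{-1}f'$
is isotopic to the identity. By lemma~\ref{tree} with $\Sigma=W$, it
preserves each active piece $W$ and is trivial in $\Out(\pi_1W)$. Hence
$\bar f=\bar f'$, and $\theta(\phi)=\bar f$ defines a homomorphism.

\medskip\noindent\textbf{The image.}
The classes that preserve each boundary circle of $B$ with its
orientation, and each cone point with its local orientation, have finite
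index in $\hscr(B)$. Any such class has a representative $h$ that is the
identity near the boundary and the cone points. Lift $h$ to the active
pieces by lemma~\ref{base}(iii). In an active piece $W$, both $F_W$ and
$W\cap R$ lie over $\bdy B_W$. So the lift extends by the identity to an
element of $\Diff(M\rel R)$, which $\theta$ sends to the class of $h$.

\medskip\noindent\textbf{The kernel.}
The kernel of $\hscr(M\rel R)\to\hscr(M)$ is a quotient of
$\pi_1\Diff(R)$, so by (C) it is finitely generated abelian. The models of
elements of $\ker\theta$ form a subgroup $K\subset\hscr(M,F)$ with the
same image in $\hscr(M)$ as $\ker\theta$. It therefore suffices to show
that $K$ is virtually polycyclic. Passing to a subgroup of finite index,
we assume that $K$ preserves each component of $F$ and each of its sides.
Restriction then defines a homomorphism
$$K\to\prod_W\hscr(W,F_W).$$

Suppose that $f$ lies in its kernel, and make $f$ a product on a collar
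$F\times[-1,1]$. Deform $f$ to the identity outside the collar, and taper
these isotopies off inside it, level by level. The result has the form
$(x,u)\mapsto(g_u(x),u)$ on the collar, for a loop $g_u$ in $\Diff(F)$.
So this kernel lies in a homomorphic image of $\pi_1\Diff(F)$, and it too
is finitely generated abelian.

Finally, we check that $K$ has virtually polycyclic image in each
$\hscr(W,F_W)$. For a simple piece this is~(G), and for an active piece
it is lemma~\ref{base}(ii). The remaining pieces are fibered, so by
lemma~\ref{outer} we need only examine the image in $\Out(\pi_1W)$. There
are two cases.

Suppose that $W$ is an $I$--bundle that meets $R$. Let $\Sigma$ be a
component of $W\cap R$. Then $H=\pi_1\Sigma$ has index at most two in
$\pi_1W$, so it is normal and non-abelian, with trivial centralizer. By
lemma~\ref{tree}, each element of $K$ is represented by an automorphism
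$\alpha$ of $\pi_1W$ that fixes $H$ elementwise. For every $g$ the element
$g^{-1}\alpha(g)$ centralizes $H$, so $\alpha$ is the identity.

Suppose that $W$ is Seifert fibered with $\chi(B_W)\geq0$. Then $W$ is a
solid torus, the twisted $I$--bundle over the Klein bottle, or
$T^2\times I$. For the first two, $\Out(\pi_1W)$ is finite. For
$T^2\times I$, the absence of parallel tori and the fact that
$\bdy M\neq\emptyset$ imply that either $W=M$ or $F_W$ contains an
annulus. If $W=M$, then $K$ acts trivially on $\pi_1W$, which is carried
by a component of $R$. Otherwise $K$ preserves the slope of the annulus,
and the stabilizer of a slope in $GL_2(\Z)$ is virtually cyclic.

This proves the Structure Theorem, and with it the Main Theorem.\qed

\end{document}
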